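\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Invariant measures for Cherry flows with several saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cherry flows with any number of saddles and sources, on closed orientable surfaces of any positive genus. If the saddles of the quasi-minimal set are dissipative or conservative, we prove that all the ergodic invariant probability measures are Dirac measures. If these saddles are all dissipative, a physical measure exists exactly when there is only one of them: with two or more, the time averages diverge on an open set of full measure. If they have positive divergence, every invariant measure of the return map lifts to a finite measure for the flow, and in the uniquely ergodic case this gives the physical measure. We also show that the physical measure is continuous at the classical Cherry flows, which answers a question of Saghin and Vargas. The main tools are an identity for the lengths of the intervals of a given invariant mass, and a comparison of one close passage near a saddle with the whole past of the orbit.
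\end{abstract}
\maketitle

\section{Introduction and results}

The statistics of an orbit is recorded by the invariant measures on which its time averages accumulate. For a given class of systems one would therefore like to list the invariant measures, and then decide which of them are seen from a set of initial conditions of positive volume. It may happen that none is. In Bowen's example (see \cite{T}) the orbits spiral towards a cycle of two saddles and stay longer and longer near each of them in turn, so that their time averages diverge. This behavior is called historic, after Ruelle \cite{Ru}.

Cherry's flows \cite{C} are the simplest surface flows which combine hyperbolic fixed points with non-trivial recurrence. By a {\it classical Cherry flow} we mean a flow on $\T$ whose fixed points are one hyperbolic saddle and one hyperbolic source, and which has no closed or homoclinic orbits. Saghin and Vargas \cite{SV} proved that if such a flow is $C^\infty$ and the divergence at the saddle is non-positive, then the two Dirac measures are the only ergodic measures, and the one at the saddle is physical. For positive divergence they found a third ergodic measure, proved in some cases that it is physical, and conjectured that it always is. Palmisano \cite{P} obtained further cases, and Yang \cite{Y} proved the conjecture, even for $C^1$ flows. Thus every $C^\infty$ classical Cherry flow has a physical measure. Two further problems are raised at the end of \cite{SV}: to extend the results to several saddles and to higher genus, and to decide whether the physical measure is continuous at a Cherry flow. These problems are the subject of the present paper. Flows with several saddles on the torus were studied from the topological point of view in \cite{MSMM}, and smooth Cherry flows of higher genus were recently constructed by Marchese and Palmisano \cite{MP}.

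Let $M$ be a closed connected orientable surface with a smooth area form, let $\Leb$ be the area, and let $\phi$ be the flow of a $C^1$ vector field $X$ on $M$. The {\it limit measures} of a point $x$ are the weak$^*$ accumulation points of
$$
m_t(x)=\frac1t\int_0^t\delta_{\phi_s(x)}\,ds
$$
as $t\to\infty$. The {\it basin} of an invariant probability measure $\nu$ is the set of points with $m_t(x)\to\nu$, and $\nu$ is {\it physical} if its basin has positive area. The point $x$ is {\it historic} if $m_t(x)$ does not converge. A {\it quasi-minimal set} is the closure of an orbit which is recurrent in both directions and is neither fixed nor closed.

We call $\phi$ a {\it Cherry flow} if:
\begin{enumerate}
\item[(C1)] it has fixed points, and each of them is a hyperbolic saddle or source;
\item[(C2)] it has no closed orbits and no saddle connections, homoclinic or heteroclinic;
\item[(C3)] it has exactly one quasi-minimal set $\Lambda$;
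\item[(C4)] every saddle has a stable separatrix which comes from a source.
\end{enumerate}
On the torus, (C3) and (C4) follow from (C1) and (C2), see Lemma \ref{torus}. There are examples in every positive genus, see Section 5. We denote by $a_1,\dots,a_k$ the saddles which belong to $\Lambda$, and by $g$ and $\tau$ the return map and the return time to a closed transversal which meets $\Lambda$. For $C^2$ flows $k\geq1$, by the Denjoy--Schwartz theorem. A saddle is {\it dissipative} if the divergence there is negative, and {\it conservative} if it is zero.

Our first result extends Theorem 1.1 of \cite{SV} to any number of saddles and any genus.

\begin{thm}\label{nonpositive}
(Non-positive divergence at the saddles) Let $\phi$ be a $C^\infty$ Cherry flow with $\dv X(a_j)\leq0$ for all $j$. Then the only ergodic invariant probability measures of $\phi$ are the Dirac measures at the fixed points. In particular, if $k=1$ then $\delta_{a_1}$ is physical and its basin has full measure.
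\end{thm}

The proof in \cite{SV} uses continued fractions and a theorem of Mendes \cite{Me} on the expansion of circle maps with a flat interval. We use neither, and we need no assumption on the combinatorics of $g$ or on the number of its invariant measures.

The second result shows that the existence of a physical measure, proved in \cite{SV} and \cite{Y}, is special to the case of one saddle.

\begin{thm}\label{historic}
(Negative divergence at the saddles) Let $\phi$ be a $C^\infty$ Cherry flow with $\dv X(a_j)<0$ for all $j$. If $k\geq2$, then every point outside $\Lambda$ whose forward orbit does not tend to a fixed point is historic, and these points form an open set of full measure. Consequently $\phi$ has a physical measure if and only if $k=1$.
\end{thm}

The closest result known to us is due to Andersson and Guih\'eneuf \cite{AG}, for linear flows on the torus stopped at two points. As in their work and in Bowen's example, the averages diverge because a single passage near a fixed point takes a definite fraction of the elapsed time. In \cite{AG} the outcome depends on arithmetic conditions, and a physical measure exists for a dense set of parameters. Theorem \ref{historic} has no such exceptions.

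For positive divergence no mass is lost at the saddles.

\begin{thm}\label{positive}
(Positive divergence at the saddles) Let $\phi$ be a $C^1$ Cherry flow with $\dv X(a_j)>0$ for all $j$. Then $\tau$ is integrable with respect to every invariant probability measure of $g$, so the ergodic probability measures of $g$ are in bijection with the non-atomic ergodic probability measures of $\phi$. The limit measures of almost every point are non-atomic. If $g$ is uniquely ergodic, which is always the case on the torus, then $\phi$ has a unique non-atomic invariant probability measure, and it is physical with a basin of full measure.
\end{thm}

For classical flows this is Theorem 1.2 of \cite{SV} together with Theorem B of \cite{Y}. The new point is the integrability for all the measures of $g$; the part about limit measures follows Yang's argument. That argument also leads to an answer to the question on continuity.

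\begin{thm}\label{continuity}
(Continuity of the physical measure) Assume that either
\begin{enumerate}
\item[(i)] $\phi$ is a $C^1$ Cherry flow, all its saddles have positive divergence, and $g$ is uniquely ergodic; or
\item[(ii)] $\phi$ is a $C^\infty$ classical Cherry flow with non-positive divergence at the saddle.
\end{enumerate}
Let $\mathcal V$ be a weak$^*$ neighborhood of the physical measure of $\phi$. Then for every vector field $Y$ close enough to $X$ in the $C^1$ topology, all the limit measures of almost every point under $Y$ belong to $\mathcal V$. In particular so do all the physical measures of $Y$.
\end{thm}

Every $C^\infty$ classical Cherry flow satisfies (i) or (ii).

Section 2 contains the general facts about the return map and the proof of Theorem \ref{nonpositive}. Theorem \ref{historic} is proved in Section 3, and Theorems \ref{positive} and \ref{continuity} in Section 4. In Section 5 we give examples and list the cases which remain open.

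\section{The case of non-positive divergence at the saddles}

We first describe the return map. Up to and including Lemma \ref{zero}, the flow is only $C^1$ and the signs of the divergence are arbitrary. We use the following classical results, see \cite[Chapter 2]{NZ}; the second statement is due to Maier.

\begin{thm}\label{limitsets}
For a flow with finitely many fixed points on a closed orientable surface, every $\alpha$-limit or $\omega$-limit set is a fixed point, a closed orbit, a union of fixed points and orbits joining them, or a quasi-minimal set. The number of quasi-minimal sets is at most the genus.
\end{thm}

By (C1)--(C3), every limit set of $\phi$ is a fixed point or $\Lambda$. The set $\Lambda$ contains no source, hence no orbit coming from a source. Fix a smooth closed transversal $\Sigma$ through a recurrent non-fixed point of $\Lambda$ (see \cite[Chapter 4]{PM}), and put $K=\Lambda\cap\Sigma$. We identify $\Sigma$ with $\R/\Z$ by the normalized flux of $X$, write $|I|$ for the length of an arc, and write $d$ for the distance. The letter $C$ stands for various positive constants. Two positive functions are {\it comparable} if their ratio is bounded away from $0$ and $\infty$.

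A half-orbit which does not tend to a fixed point crosses $\Sigma$ infinitely often, and its crossings accumulate exactly on $K$. So the set $S$ of points which never return to $\Sigma$ consists of the last intersections of stable separatrices with $\Sigma$. It is finite, and we put $N=\#S$. It is not empty, since otherwise $g$ would be a circle homeomorphism and the orbits through $\Sigma$ would fill $M$. The map $g:\Sigma\setminus S\to\Sigma$ is an injective local $C^1$ diffeomorphism without periodic points. It preserves the orientation, and by Liouville's formula
\begin{equation}\label{liouville}
\log Dg(x)=\int_0^{\tau(x)}\dv X(\phi_t(x))\,dt.
\end{equation}

Let $c\in S$ lie on the stable manifold of the saddle $a$. The one-sided limits $g(c^\pm)$ are the first intersections with $\Sigma$ of the unstable separatrices of $a$, and by (C2) their forward orbits avoid $S$. We use two standard facts about the passage near a hyperbolic saddle. First, $\tau$ is comparable on $\Sigma\setminus S$ with
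$$
\Phi(x)=-\log d(x,S)\geq\log2.
$$
Second, for $x$ near $c$, the orbit segment from $x$ to $g(x)$ spends a bounded time outside any given neighborhood of $a$. Together with \eqref{liouville} they give
\begin{equation}\label{nearsaddle}
|\log Dg|\leq C\Phi,\qquad \lim_{x\to c}\frac{\log Dg(x)}{\tau(x)}=\dv X(a).
\end{equation}

Since $\Lambda$ is an $\omega$-limit set, it contains a stable separatrix of each $a_j$, and by (C4) only one. The $\alpha$-limit set of this separatrix is $\Lambda$. If $c_j$ is its last intersection with $\Sigma$, then $S\cap K=\{c_1,\dots,c_k\}$ and the backward orbit of each $c_j$ is dense in $K$.

An invariant probability measure $\mu$ of $g$ with $\int\tau\,d\mu<\infty$ lifts to the invariant probability measure
$$
\nu_\mu=\frac1{\int\tau\,d\mu}\int_\Sigma\int_0^{\tau(x)}\delta_{\phi_t(x)}\,dt\,d\mu(x)
$$
of the flow. By Poincar\'e recurrence, every non-atomic invariant probability measure of $\phi$ is carried by orbits which cross $\Sigma$ infinitely often in both directions, so it is of this form. The correspondence is one-to-one and preserves ergodicity. Atoms of invariant measures of $\phi$ can only be at fixed points. So, as in \cite{SV}, the list of the invariant measures is decided by the integrability of $\tau$.

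\begin{lem}\label{measures}
The map $g$ has an invariant probability measure. Every such measure is non-atomic and has support $K$. In particular $K$ has no isolated points.
\end{lem}

\begin{proof}
Let $\mu$ be an accumulation point of the empirical measures of an infinite orbit of $g$. Given $c\in S$ and $n$, the orbits of $g(c^\pm)$ avoid $c$, so $c$ has an open neighborhood to which none of its points returns within $n$ steps. This neighborhood has $\mu$-measure at most $1/n$. Hence $\mu(S)=0$, the map $g$ is continuous almost everywhere, and $\mu$ is invariant.

An invariant probability measure is non-atomic because $g$ has no periodic points, and it is carried by $K$ because of recurrence. Its support contains a point whose forward orbit avoids $S$. It then contains this orbit, and so it contains $K$.
\end{proof}

A {\it gap} is a component of $\Sigma\setminus K$. It is {\it regular} if its closure is disjoint from $S$. All but finitely many gaps are regular, and $g$ maps a regular gap onto a gap. There are points of $\Sigma\setminus K$ with infinite forward orbit, since by (C1) and (C4) there is a source, and only finitely many of the orbits leaving it are separatrices.

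\begin{lem}\label{gaps}
Let $x\in\Sigma\setminus K$ have an infinite forward orbit, and let $V_n$ be the gap containing $g^n(x)$. Then from some $n$ on the gaps $V_n$ are regular and pairwise distinct, and $V_{n+1}=g(V_n)$.
\end{lem}

\begin{proof}
The $V_n$ cannot take only finitely many values, because the orbit accumulates on the infinite set $K$. The set $S$ cuts the irregular gaps into finitely many intervals, and each of them is mapped into a single gap. So there are finitely many possibilities for $V_{n+1}$ when $V_n$ is irregular, and $V_{n+1}$ determines the sequence up to the next irregular gap. If irregular gaps occurred infinitely often, the sequence would thus take finitely many values. Hence $V_n$ is eventually regular and $V_{n+1}=g(V_n)$. A repetition after that would make the sequence eventually periodic.
\end{proof}

Given an invariant probability measure $\mu$ of $g$, let $h:\Sigma\to\R/\Z$ be the map $h(x)=\mu([0,x])$. It is continuous and monotone, and it sends $\mu$ to the Lebesgue measure. The fiber $F(z)=h^{-1}(h(z))$ is either $\{z\}$ or the closure of a gap. Thus $h$ is injective on $K$ outside a countable set.

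\begin{lem}\label{torus}
If $M=\T$, then (C1) and (C2) imply (C3) and (C4), and $g$ is uniquely ergodic.
\end{lem}

\begin{proof}
There are no sinks, so some forward orbit does not tend to a fixed point, and Theorem \ref{limitsets} gives (C3). The construction of $\Sigma$ and $g$ did not use (C4). Since orbits return to $\Sigma$, it does not separate the torus, and cutting along it gives an annulus.

Suppose that neither stable separatrix of a saddle comes from a source. Then both meet $\Sigma$. Their last segments, together with an arc of $\Sigma$, bound a forward invariant disc in the annulus. This disc contains one of the two unstable separatrices, which therefore never reaches $\Sigma$ and tends to a saddle. This contradicts (C2), and proves (C4).

The orbit segments from $x$ to $g(x)$ are disjoint arcs crossing the annulus, so $g$ preserves the cyclic order. Hence $\mu([g(x),g(y)])\geq\mu([x,y])$. The same holds for the complementary arcs, so these measures are equal, and $h\circ g=h+\rho$ for a constant $\rho$. If $\rho$ were rational, a point with trivial fiber and infinite forward orbit would be periodic. So $\rho$ is irrational, and $h$ sends every invariant probability measure of $g$ to the Lebesgue measure. By Lemma \ref{measures} such a measure equals $\mu$.
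\end{proof}

We now introduce our main tool. Fix an invariant probability measure $\mu$ of $g$ and $0<\delta<1/2$. For $x\in K$, let $x^\delta\in K$ be the first point to the right of $x$ with $\mu([x,x^\delta])=\delta$. We call $W(x)=[x,x^\delta]$ the {\it window} of $x$. It is {\it good} if it is disjoint from $S$, and {\it bad} otherwise. Let $G_\delta$ and $B_\delta$ be the sets of points of $K\setminus S$ with good and with bad windows. Since $h(x^\delta)=h(x)+\delta$, we have the following properties.
\begin{enumerate}
\item[(W1)] The map $x\mapsto x^\delta$ preserves $\mu$.
\item[(W2)] For every $z\in\Sigma$ we have $\mu\{x:z\in W(x)\}=\delta$. Hence $\mu(B_\delta)\leq N\delta$.
\item[(W3)] Given a neighborhood of $F(z)$, all the windows containing $z$ lie in it when $\delta$ is small enough.
\end{enumerate}
A window which meets a gap contains it. So the good windows lie in the set $\Sigma_0$ obtained from $\Sigma\setminus S$ by removing the gaps which contain points of $S$. This set is a finite union of intervals, has full $\mu$-measure, and is at positive distance from $S\setminus K$.

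If $W(x)$ is good, then $g(W(x))=W(g(x))$, because $g$ is injective and preserves $\mu$ and the orientation. Let $\lambda$ be a finite measure on $\Sigma$ which is at least the length. Since $\mu$ is non-atomic, the function $\log\lambda(W(x))$ is bounded on $K$. Its integral does not change if we compose it with $g$, and therefore
\begin{equation}\label{identity}
\int_{G_\delta}\log\frac{\lambda(g(W(x)))}{\lambda(W(x))}\,d\mu(x)=\int_{B_\delta}\log\frac{\lambda(W(x))}{\lambda(W(g(x)))}\,d\mu(x).
\end{equation}
The sources enter through the next lemma, which controls the right-hand side.

\begin{lem}\label{bad}
There is $\gamma\in(0,1)$, independent of $\delta$, such that $|W(g(x))|\geq\gamma$ for $\mu$-almost every $x\in B_\delta$.
\end{lem}

\begin{proof}
Let $c$ be the first point of $S$ in $W(x)$. Discarding a null set of points $x$, we have $\mu([x,c])<\delta$. Then $W(g(x))$ contains $g([x,c))$ and ends at a point of $K$ beyond $g(c^-)$.

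If $c\notin K$, let $e$ be the left endpoint of the gap containing $c$. Then $W(g(x))$ contains $g([e,c))$, which is one of finitely many non-degenerate intervals.

Now let $c=c_j$. The backward orbits of the points just to the left of $g(c^-)$ pass near $a_j$ and then follow the stable separatrix through $c_j$. Those of the points just to the right of $g(c^-)$ lie on the other side of the unstable separatrix, so they follow the other stable separatrix of $a_j$. By (C4) this one comes from a source, and the set of points coming from a source is open and disjoint from $\Lambda$. Thus a fixed open interval with left endpoint $g(c^-)$ is disjoint from $K$, and $W(g(x))$ contains it.
\end{proof}

If $x\in K\setminus S$ and $F(x)=\{x\}$, then $W(x)$ shrinks to $x$ as $\delta\to0$. Hence
\begin{equation}\label{pointwise}
f_\delta(x):=1_{G_\delta}(x)\log\frac{|g(W(x))|}{|W(x)|}\longrightarrow\log Dg(x)\qquad\mu\text{-almost everywhere.}
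\end{equation}
The next lemma is a case of Yang's theorem \cite{Y} that the non-trivial ergodic measures of $C^1$ surface flows have zero exponents. His proof uses Liao's shadowing; in our setting the result follows directly from \eqref{identity}.

\begin{lem}\label{zero}
If $\int\tau\,d\mu<\infty$, then $\int\log Dg\,d\mu=0$ and $\int\dv X\,d\nu_\mu=0$.
\end{lem}

\begin{proof}
The function $\Phi$ is integrable. We apply \eqref{identity} with $\lambda$ equal to the length. On a good window $\Phi$ attains its maximum at an endpoint, so \eqref{nearsaddle} and the mean value theorem give $|f_\delta(x)|\leq C(\Phi(x)+\Phi(x^\delta))$. By (W1) the family $f_\delta$ is uniformly integrable, and by \eqref{pointwise} the left-hand side of \eqref{identity} tends to $\int\log Dg\,d\mu$.

For almost every $x\in B_\delta$ we have $d(x,S)\leq|W(x)|\leq1$ and $\gamma\leq|W(g(x))|\leq1$. So the integrand on the right is at most $C\Phi(x)$ in absolute value. Since $\mu(B_\delta)\to0$, the right-hand side tends to $0$. The second statement follows from \eqref{liouville}.
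\end{proof}

For Theorem \ref{nonpositive} we also need the first term of Dulac's expansion, see \cite[Chapter 5]{Ro} or \cite{MV}.

\begin{thm}\label{dulac}
Consider a saddle of a $C^\infty$ vector field on a surface, with eigenvalues $-\lambda_s<0<\lambda_u$, and put $\ell=\lambda_s/\lambda_u$. Take smooth transversals to a stable and to an unstable separatrix, with smooth coordinates which vanish on the separatrices and are positive on the sides joined by the flow. Then the transition map is $s\mapsto s^\ell(A+R(s))$, where $A>0$ and, for some $\epsilon>0$, $R^{(i)}(s)=O(s^{\epsilon-i})$ as $s\to0^+$ for $i=0,1,2$.
\end{thm}

Let $\ell_j$ be this ratio for $a_j$, so that $\dv X(a_j)\leq0$ means $\ell_j\geq1$. Put $\Phi_j(z)=-\log(2d(z,c_j))\geq0$, and define $\beta$ on $\Sigma\setminus S$ by
\begin{equation}\label{beta}
\log Dg=\beta-\sum_{j=1}^k(\ell_j-1)\Phi_j.
\end{equation}
If the flow is $C^\infty$, Theorem \ref{dulac} gives $\beta'(z)=O(d(z,c_j)^{\epsilon-1})$ on both sides of $c_j$, where we may take $\epsilon<1$. Hence, away from $S\setminus K$, the function $\beta$ is bounded and $\beta'$ is integrable.

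\begin{proof}[Proof of Theorem \ref{nonpositive}]
The idea is in the spirit of Denjoy's theorem. If $\tau$ is integrable, then the average of $\log Dg$ is zero, and both sides of \eqref{identity} can be controlled with an error of order $\delta$. By giving a large weight to the forward orbit of a gap, we can increase the left-hand side by any multiple of $\delta$ without changing the bound on the right-hand side.

Suppose that $\mu$ is an invariant probability measure of $g$ with $\int\tau\,d\mu<\infty$. Then every $\Phi_j$ is integrable. We claim that there is a constant $C_0$, independent of $\delta$, such that
\begin{equation}\label{lower}
\int_{G_\delta}\inf_{W(x)}\log Dg\;d\mu(x)\geq-C_0\delta.
\end{equation}
On a good window, $\inf_{W(x)}\beta\geq\beta(x)-\int_{W(x)}|\beta'|$. By (W2) and Fubini's theorem,
$$
\int_{G_\delta}\inf_{W(x)}\beta\;d\mu(x)\geq\int\beta\,d\mu-C_0\delta,\qquad C_0=N\sup_{\Sigma_0}|\beta|+\int_{\Sigma_0}|\beta'(z)|\,dz.
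$$
Next write $\Phi_j=\Phi_j^++\Phi_j^-$, where $\Phi_j^+$ is supported on the half circle to the right of $c_j$ and $\Phi_j^-$ on the half circle to the left. Both are non-negative. On the interval $\Sigma\setminus\{c_j\}$ the first is non-increasing and the second is non-decreasing. So on a good window $\Phi_j\leq\Phi_j^+(x)+\Phi_j^-(x^\delta)$, and (W1) gives, with no error term,
$$
\int_{G_\delta}\sup_{W(x)}\Phi_j\;d\mu(x)\leq\int\Phi_j^+\,d\mu+\int\Phi_j^-\,d\mu=\int\Phi_j\,d\mu.
$$
Since $\ell_j\geq1$, these two estimates and \eqref{beta} show that the left-hand side of \eqref{lower} is at least $\int\log Dg\,d\mu-C_0\delta$. The claim now follows from Lemma \ref{zero}.

By Lemma \ref{gaps} there are pairwise distinct regular gaps $V_0,V_1,\dots$ with $V_{n+1}=g(V_n)$. Fix $L>1$. Let $w=L$ on $E=\bigcup_{n\geq1}V_n$ and $w=1$ elsewhere, and let $\lambda$ be the measure with density $w$. We have $w\circ g\geq w$ on $\Sigma\setminus S$, and $w\circ g-w=L-1$ on $V_0$. So for every good window $W$,
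\begin{equation}\label{gain}
\frac{\lambda(g(W))}{\lambda(W)}=\frac1{\lambda(W)}\int_Ww(g(z))Dg(z)\,dz\geq\Big(1+(L-1)\frac{|W\cap V_0|}{\lambda(W)}\Big)\inf_WDg.
\end{equation}

Now we choose $\delta$ small, depending on $L$. The closure of $V_0$ is disjoint from $S$ and has $\lambda$-measure $|V_0|$. By (W3), for small $\delta$ every window containing $V_0$ is good and has $\lambda$-measure at most $2|V_0|$. By (W2), the points with such a window form a set of $\mu$-measure $\delta$. From \eqref{lower} and \eqref{gain}, the left-hand side of \eqref{identity} is at least
$$
\delta\log\frac{L+1}2-C_0\delta.
$$
For $c\in S$, the fiber $F(c)$ is $\{c\}$ or the closure of an irregular gap. It is disjoint from $E$, so $\lambda(F(c))\leq1$. By (W3), for small $\delta$ every bad window has $\lambda$-measure at most $2$. By Lemma \ref{bad}, the right-hand side of \eqref{identity} is at most $N\delta\log(2/\gamma)$. Dividing by $\delta$, we obtain
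$$
\log\frac{L+1}2\leq C_0+N\log\frac2\gamma.
$$
The constants do not depend on $L$, so this is false for large $L$.

Thus $\phi$ has no non-atomic invariant probability measure. The points which tend to a fixed point form a finite union of orbits, of area zero. All the other points have their limit measures supported on $\Lambda$. If $k=1$, these limit measures must equal $\delta_{a_1}$.
\end{proof}

\section{The dissipative case with several saddles}

In this section $\phi$ is $C^\infty$ and $\ell_j>1$ for all $j$. The idea is to follow the largest interval around a gap on which $g^n$ is defined. Its $n$-th image is exponentially small in terms of the time elapsed along the flow. Each time this image contains a point $c_j$, the orbit stays near $a_j$ for a definite fraction of that time. A combinatorial argument shows that this happens infinitely often for two different saddles.

We begin by choosing a convenient area form. Let $\Lambda'$ be the union of $\Lambda$ and the unstable separatrices of $a_1,\dots,a_k$. It is compact and invariant. By Theorem \ref{nonpositive}, $\dv X$ has negative integral with respect to every invariant probability measure on $\Lambda'$. Hence there is $T>0$ such that the function $\frac1T\int_0^T\dv X\circ\phi_t\,dt$ is negative on $\Lambda'$; otherwise a limit of averages along longer and longer orbit segments would be an invariant measure with non-negative integral. This function is the divergence of $X$ for the area form multiplied by $e^\psi$, where
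$$
\psi=\frac1T\int_0^T(T-t)\dv X\circ\phi_t\,dt.
$$
We use this area form and its flux coordinate from now on. Thus $\dv X\leq-\kappa<0$ on a neighborhood $O$ of $\Lambda'$. In particular $\Leb(\Lambda)=\Leb(\phi_1(\Lambda))\leq e^{-\kappa}\Leb(\Lambda)$, so
\begin{equation}\label{area}
\Leb(\Lambda)=0.
\end{equation}

Let $\Sigma_\eta$ be the open $\eta$-neighborhood of $K$ in $\Sigma$. As $z$ approaches $K$, the orbit segment from $z$ to $g(z)$ approaches $\Lambda'$. We fix $\eta$ so small that these segments lie in $O$ for $z\in\Sigma_\eta\setminus S$, that the closure of $\Sigma_\eta$ misses $S\setminus K$, and that the points $c_j$ are more than $4\eta$ apart. With $\tau_0=\inf\tau>0$, formula \eqref{liouville} gives
\begin{equation}\label{contraction}
-\log Dg(z)\geq\kappa\tau(z)\geq\kappa\tau_0,\qquad z\in\Sigma_\eta\setminus S.
\end{equation}

By \eqref{beta}, $Dg(z)$ is comparable with $\prod_jd(z,c_j)^{\ell_j-1}$ on $\Sigma_\eta\setminus S$. So there is $C_1>1$ such that all intervals $J\subset P\subset\Sigma_\eta\setminus S$ with $|P|<\eta$ satisfy the following.
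\begin{enumerate}
\item[(a)] If $d(P,c_j)\geq|P|$ for all $j$, then $|g(J)|/|J|\geq C_1^{-1}|g(P)|/|P|$.
\item[(b)] If $d(P,c_j)<|P|$, then $|g(P)|\leq C_1|P|^{\ell_j}$ and $|g(J)|\geq C_1^{-1}|J|^{\ell_j}$.
\end{enumerate}
Indeed, in case (a) the distance to each $c_j$ varies on $P$ by a factor of at most $2$. In case (b) all of $P$ is within $2|P|$ of $c_j$ and at least $2\eta$ from the other $c_i$, and $\int_Jd(z,c_j)^{\ell_j-1}dz\geq|J|^{\ell_j}/\ell_j$. We put
$$
H=\frac{\log C_1}{\min_j\ell_j-1}.
$$

Consider an orbit outside $\Lambda$ which does not tend to a fixed point in the future. By Lemma \ref{gaps}, it contains a point $x$ in an arbitrarily short gap $V$ such that all the $g^n(V)$, $n\geq0$, are regular gaps. We can therefore fix such $x$ and $V$, and an open interval $I\supset\overline V$, with
$$
|I|<\min(\eta,e^{-H-1}).
$$
Put $x_n=g^n(x)$ and $T_n=\sum_{i<n}\tau(x_i)$. Let $I_0=I$, and let $I_{n+1}$ be the component of $I_n\setminus g^{-n}(S)$ which contains $\overline V$. Then $g^n$ is defined on $I_n$. For $i\leq n$ the interval $g^i(I_n)$ meets $K$. By \eqref{contraction} and induction on $i$, it is shorter than $\eta$ and lies in $\Sigma_\eta$.

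\begin{lem}\label{small}
There is $\theta>0$, depending on $x$, such that $|g^n(I_n)|\leq e^{-\theta T_n}$ for all $n$.
\end{lem}

\begin{lem}\label{two}
If $k\geq2$, there are at least two indices $j$ such that $c_j\in g^n(I_n)$ for infinitely many $n$.
\end{lem}

We prove the two lemmas after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{historic}]
Let $k\geq2$, and let $j$ be an index given by Lemma \ref{two}. Whenever $c_j\in g^n(I_n)$, Lemma \ref{small} gives $d(x_n,c_j)\leq e^{-\theta T_n}$. Since $\tau$ is comparable with $\Phi$, we get $\tau(x_n)\geq\epsilon T_n$ for some $\epsilon>0$ independent of $n$. The segment from $x_n$ to $x_{n+1}$ spends a bounded time outside any given neighborhood of $a_j$. Hence, along these values of $n$,
$$
\frac{(1+\epsilon)\,m_{(1+\epsilon)T_n}(x)-m_{T_n}(x)}\epsilon=\frac1{\epsilon T_n}\int_{T_n}^{(1+\epsilon)T_n}\delta_{\phi_t(x)}\,dt\longrightarrow\delta_{a_j}.
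$$
If $m_t(x)$ converged to a measure $m$, the left-hand side would converge to $m$, so $m=\delta_{a_j}$. This cannot hold for two different indices. So $x$ is historic, and so is every point of its orbit.

The points we have excluded form the union of $\Lambda$, the fixed points and the stable separatrices. This set is closed by Theorem \ref{limitsets}, and it has area zero by \eqref{area}. Thus there is no physical measure if $k\geq2$. The case $k=1$ is part of Theorem \ref{nonpositive}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Let $J^+$ and $J^-$ be the two components of $V\setminus\{x\}$. Fix $n$, and for $0\leq i\leq n$ put
$$
u_i=-\log|g^i(I_n)|,\qquad v_i^\pm=-\log|g^i(J^\pm)|.
$$
Choose $Q$, independent of $n$, larger than $v_0^\pm+H$ and than $1+\log C_1/(\kappa\tau_0)$. We show by induction on $i$ that
\begin{equation}\label{ratio}
v_i^\pm+H\leq Q(u_i-H).
\end{equation}
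This holds for $i=0$ because $u_0\geq H+1$. For $i<n$ we apply the alternative above to $P=g^i(I_n)$ and $J=g^i(J^\pm)$. In case (a), since $u_{i+1}-u_i\geq\kappa\tau_0$ by \eqref{contraction},
$$
v_{i+1}^\pm-v_i^\pm\leq u_{i+1}-u_i+\log C_1\leq Q(u_{i+1}-u_i).
$$
In case (b), since $\log C_1\leq(\ell_j-1)H$,
$$
v_{i+1}^\pm+H\leq\ell_j(v_i^\pm+H),\qquad u_{i+1}-H\geq\ell_j(u_i-H).
$$
In both cases \eqref{ratio} passes from $i$ to $i+1$. In particular $v_n^\pm\leq Qu_n$.

The intervals $g^i(J^\pm)$ are disjoint from $S$, so one of them lies between $x_i$ and the point of $S$ nearest to $x_i$. On that interval $\Phi\geq\Phi(x_i)$, hence $\tau\geq\tau(x_i)/C$. By \eqref{contraction}, one of the numbers $v_i^\pm$ increases by at least $\kappa\tau(x_i)/C$ at step $i$, and the other does not decrease. Summing over $i$, we get
$$
2Qu_n\geq v_n^++v_n^-\geq\kappa T_n/C,
$$
which proves the lemma.
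\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Since $K$ has no isolated points, both components of $I_n\setminus\overline V$ meet $K$. So both contain points of the backward orbit of every $c_j$. It follows that each endpoint of $I_n$ moves infinitely often as $n$ increases. An endpoint can move at step $n$ only if $g^n(I_n)$ meets $S$, and the points of $S$ in $\Sigma_\eta$ are the $c_j$.

Suppose that the lemma fails. Then there are $c\in\{c_1,\dots,c_k\}$ and $n_1$ such that $g^n(I_n)\cap S\subset\{c\}$ for all $n\geq n_1$. Take $n$ with $c\in g^n(I_n)$, so large that both endpoints of $I_n$ have moved since step $n_1$. The left endpoint is then mapped to $c$ by $g^p$ and the right endpoint by $g^q$, for some $p,q<n$. Hence
$$
g^p(I_n)=(c,e),\qquad g^q(I_n)=(e',c)
$$
for some points $e,e'$.

We claim that $g^n(I_n)\subset(e',e)$. If not, $g^n(I_n)$ contains $[c,e]$ or $[e',c]$. In the first case, the inverse of the homeomorphism $g^{n-p}:g^p(I_n)\to g^n(I_n)$ maps $[c,e]$ into $(c,e)$. It has a fixed point, which is a periodic point of $g$. This is impossible, and the second case is symmetric.

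Thus $g^n(I_n)\subset g^p(I_n)\cup\{c\}\cup g^q(I_n)$. The set $Z=\bigcup_{i<n}g^i(I_n)$ is therefore disjoint from $S$ and satisfies $g(Z)\subset Z\cup\{c\}$. So an orbit starting in $I_n$ can reach $S$ only at $c$. But $k\geq2$, and $I_n$ contains a point of the backward orbit of some $c_j\neq c$, a contradiction.
\end{proof}

\section{The non-dissipative case}

The following lemma is the volume argument used by Yang in \cite{Y}; an earlier form of it, also due to him, appears in \cite{SV}.

\begin{lem}\label{volume}
Let $Y$ be a $C^1$ vector field on $M$. For almost every $x$, every limit measure $m$ of $x$ under $Y$ satisfies $\int\dv Y\,dm\leq0$.
\end{lem}

\begin{proof}
Let $J_n$ be the Jacobian of the time $n$ map. Then $\int J_n\,d\Leb=\Leb(M)$, so $\sum_nJ_n(x)/n^2$ is finite almost everywhere. At such a point $\limsup\frac1n\log J_n(x)\leq0$. Since $\log J_n(x)$ is the integral of the bounded function $\dv Y$ along the orbit up to time $n$, the lemma follows.
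\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\mu$ be any invariant probability measure of $g$. The only points of $S$ in the closure of $\Sigma_0$ are the $c_j$. By \eqref{nearsaddle} there is $\kappa>0$ such that
$$
\log Dg\geq\kappa\tau-C\qquad\text{on }\Sigma_0.
$$
Good windows lie in $\Sigma_0$, so the functions $f_\delta$ of \eqref{pointwise} satisfy $f_\delta\geq-C$. Applying \eqref{identity} with $\lambda$ equal to the length, and then Lemma \ref{bad}, we get
$$
\int f_\delta\,d\mu\leq N\delta\log\frac1\gamma.
$$
By Fatou's lemma $\int\log Dg\,d\mu\leq0$, and so $\int\tau\,d\mu\leq C/\kappa$. Thus every $\mu$ lifts to a probability measure $\nu_\mu$, and $\mu\mapsto\nu_\mu$ is the required bijection.

Almost every $x$ has $\omega$-limit set $\Lambda$ and satisfies the conclusion of Lemma \ref{volume}. A limit measure of such a point is a convex combination $m=p\,\nu_\mu+\sum_jp_j\delta_{a_j}$ for some $\mu$. By Lemma \ref{zero},
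$$
0\geq\int\dv X\,dm=\sum_jp_j\dv X(a_j),
$$
so all the $p_j$ vanish and $m=\nu_\mu$. If $g$ is uniquely ergodic there is only one such measure, and $m_t(x)$ converges to it. The statement about the torus is Lemma \ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
Let $\nu$ be the physical measure of $\phi$. We may assume that $\mathcal V$ is open. If the statement fails, there are vector fields $Y_n\to X$ in the $C^1$ topology such that, for each $n$, a set of points of positive area has a limit measure outside $\mathcal V$. By Lemma \ref{volume} we can choose one of these limit measures, $\nu_n$, with $\int\dv Y_n\,d\nu_n\leq0$. Along a subsequence $\nu_n$ converges to a measure $m\notin\mathcal V$, which is invariant under $\phi$ and satisfies $\int\dv X\,dm\leq0$.

In case (i), $m$ is a convex combination of $\nu$ and of the Dirac measures at the fixed points. The divergence is positive at every fixed point, and $\int\dv X\,d\nu=0$ by Lemma \ref{zero}. So $m=\nu$, a contradiction.

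In case (ii), let $a$ be the saddle and $b$ the source. Then $\nu=\delta_a$, and $m$ is a convex combination of $\delta_a$ and $\delta_b$ by Theorem \ref{nonpositive}. Choose a closed disc $D$ around $b$ on which $\dv X>0$, with $X$ pointing outwards along its boundary. The same holds for $Y_n$ when $n$ is large. The orbit which produces $\nu_n$ cannot stay in $D$ forever, since $\int\dv Y_n\,d\nu_n\leq0$, and once outside $D$ it does not return. Hence $\nu_n$ gives no mass to the interior of $D$, and neither does $m$. So $m=\delta_a$, again a contradiction.
\end{proof}

\section{Examples with several saddles}

Start with a $C^\infty$ classical Cherry flow, with saddle $a$ and source $b$, and lift it to a connected covering of the torus of degree $n$. The lifted flow satisfies (C1) and (C2), so it is a Cherry flow by Lemma \ref{torus}. The deck transformations preserve its unique quasi-minimal set and permute the $n$ saddles transitively. Hence $k=n$. If $a$ is dissipative, the original flow has the physical measure $\delta_a$, while by Theorem \ref{historic} already its double cover has none.

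Branched coverings give examples of higher genus. After a change in a small disc around $b$, we may assume that the vector field is $z\mapsto z$ in a complex coordinate centered at $b$. Let $\pi:M\to\T$ be a connected covering of degree $n$, branched only over $b$. Near a branch point $\pi$ has the form $\zeta\mapsto\zeta^r$, and the vector field lifts to $\zeta\mapsto\zeta/r$. So we obtain a $C^\infty$ flow on $M$ which satisfies (C1), (C2) and (C4), and has $n$ saddles with the same eigenvalues as $a$. For $n=2p-1$ an $n$-cycle is a commutator in the symmetric group. There is then such a covering with a single point over $b$, and it has genus $p$.

It remains to check (C3). The return map to $\pi^{-1}(\Sigma)$ is an $n$-point extension of $g$. The map $h$ of Lemma \ref{torus} lifts to a map which, outside a countable set, conjugates this extension on $\pi^{-1}(K)$ to the corresponding extension of the rotation by $\rho$. The latter is a return map of a linear flow of irrational slope, lifted to the covering of the flat torus which is branched over one point and has the same monodromy as $\pi$. On such a square-tiled surface every irrational direction is minimal and uniquely ergodic, by Veech's theorem \cite{V}. Since $K$ is a perfect set, it follows that all but countably many orbits in $\pi^{-1}(K)$ are dense in it. A quasi-minimal set of the lifted flow lies in $\pi^{-1}(\Lambda)$ and contains uncountably many orbits, so it equals $\pi^{-1}(\Lambda)$. Thus (C3) holds, $k=n$, and the return map is uniquely ergodic. Depending on the sign of the divergence at $a$, we obtain in every positive genus Cherry flows with no physical measure, and Cherry flows with a non-atomic physical measure which is continuous in the sense of Theorem \ref{continuity}.

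Several cases are not settled here. When $k\geq2$, the divergences are non-positive and some saddle is conservative, Theorem \ref{nonpositive} lists the invariant measures, but we do not know whether there is a physical one. When saddles of positive divergence coexist in $\Lambda$ with the other kinds, the identity \eqref{identity} and Lemma \ref{zero} still hold, but we have no criterion for the integrability of $\tau$. When the divergence is positive and $g$ has several ergodic measures, can there be several physical measures, or none?

Finally, we used (C4) in Lemma \ref{bad} and to know that distinct points $c_j$ belong to distinct saddles. In higher genus there are flows for which it fails, such as the time reversals of the flows in \cite{MP}. It would be interesting to know which of our results survive for them.

\end{document}
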